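# Ambient submanifolds: exact order of total geodesy, convergence, and knotted critical points of renormalised area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine and Herfray attach to a curve γ in a conformal manifold a formal surface in the Poincaré–Einstein space, critical for renormalised area. They show that its second fundamental form vanishes to third order exactly when γ is a conformal geodesic. We extend this theorem to submanifolds of every dimension and determine the exact order of vanishing. For an analytic Poincaré–Einstein metric, we show that the formal surface is realised by a genuine one exactly when γ is analytic. We then study when the surface closes up in hyperbolic space. Closed critical discs are totally geodesic in every codimension. However, every torus link T(2,m), m ≥ 3, bounds an explicit embedded critical annulus or Möbius band in $\mathbb H^4$. We classify all closed critical surfaces with a homogeneous boundary component.

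## 1. Introduction

### 1.1 Setting

Let $(X^n,h)$ be Riemannian, $n\ge3$, with Schouten tensor $P$, Weyl tensor $W$ and Cotton tensor $C(Y,Z,V)=(\nabla_YP)(Z,V)-(\nabla_ZP)(Y,V)$. Our curvature convention is $R(Y,Z,V,V')=\langle([\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]})V,V'\rangle$. Near $x=0$ in $X\times\mathbb R$, let
$$g=x^{-2}\bar g,\qquad \bar g=dx^2+h_x,\qquad h_x=h-x^2P+O(x^4),\tag{1}$$
with $h_x$ smooth and even in $x$. The Fefferman–Graham metric of $[h]$ has this form [FG].

Let $\Gamma^k\subset X$ be a submanifold, $1\le k<n$. Put $N=\infty$ for $k$ odd and $N=k+1$ for $k$ even. An *ambient submanifold* of Γ is a smooth $\Sigma^{k+1}$ which meets $X$ transversally along Γ, is invariant under $x\mapsto-x$, and has mean curvature of $g$-norm $O(x^N)$. It exists and is unique modulo $O(x^{N+1})$; see [GW, GR] or §2.1. Let $K$ be its second fundamental form for $g$. We write $K=O(x^m)$ for $|K|_g=O(x^m)$, locally uniformly.

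For $k=1$ this is the ambient surface of Fine and Herfray. Indeed, a minimal surface with boundary γ is a graph $u=u_2x^2+u_3x^3+\cdots$. It is critical for the renormalised area $\mathcal A$ exactly when the Neumann datum $u_3$ vanishes [AM, FH, GNT], and then its series is even.

### 1.2 Previous results

- **The local theorem.** For $k=1$, Fine and Herfray [FH] prove that $K=O(x^2)$, and that $K=O(x^3)$ if and only if Γ is a conformal geodesic. Kuo [Ku] treats indefinite signature. Matsumoto [Ma] gives a version for harmonic maps, in which criticality follows from the decay condition. These results concern curves and stop at third order. For umbilic boundaries of minimal submanifolds of hyperbolic manifolds, decay of $K$ appears in [CKLTY].
- **Convergence.** For minimal submanifolds of hyperbolic space, convergence of boundary expansions is studied in [HJ, JX].
- **The global problem.** Fine and Herfray [FH, §1.3] ask which curves bound a closed critical surface. Alexakis and Mazzeo [AM] prove that a nondegenerate critical surface in $\mathbb H^3$ with connected boundary is a totally geodesic disc. Gursky, Nguyen and Tyrrell [GNT] reach the same conclusion in $\mathbb H^{n+1}$ if $|K|^2<2$, or if $\mathcal A>-2\pi\chi-\epsilon_0$ for a small universal $\epsilon_0$. To my knowledge, no closed critical surface in hyperbolic space other than the totally geodesic disc was known.

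### 1.3 New results

Let $H$ be the averaged mean curvature vector of $\Gamma\subset(X,h)$, and $\mathring{II}$ its trace-free second fundamental form. For $Y,Z$ tangent and ν normal to Γ, put
$$\mu(Y)=\nabla^\perp_YH-(PY)^\perp,\qquad \mathcal C(Y,Z,\nu)=W(H,Y,Z,\nu)-C(Z,\nu,Y).$$
Following Curry, Gover and Snell, call Γ *distinguished* if $\mathring{II}=0$ and $\mu=0$. Equivalently, its tractor second fundamental form vanishes [CGS, Theorem 1.3]; see also [Bel]. The distinguished curves are the unparametrised conformal geodesics. Finally, for vectors tangent to Σ, let $\mathcal R(Y,Z,V)=(R^g(Y,Z)V)^\perp$.

**Theorem 1 (all dimensions, exact order).** *Let Σ be an ambient submanifold of $\Gamma^k$.*

(a) *$K=O(x)$ always, and $K=O(x^2)$ if and only if $\mathring{II}=0$.*

(b) *$K=O(x^3)$ if and only if Γ is distinguished.*

(c) *For $k\ne2$, $K=O(x^4)$ if and only if Γ is distinguished and $\mathcal C=0$. For a conformal geodesic, $|K|=\sqrt2\,|\mathcal C|\,x^3+O(x^4)$.*

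(d) *For each integer $3\le m\le N$, $K=O(x^m)$ if and only if Γ is distinguished and $|\mathcal R|_g=O(x^m)$.*

(e) *If some smooth submanifold meeting $X$ orthogonally along Γ has second fundamental form $O(x^m)$, with $m\le N$, then so does Σ.*

(f) *Every conformal geodesic has $K=O(x^4)$ if and only if $X$ is locally conformally flat.*

Part (a) is standard, and the case $k=1$ of (b) is the theorem of [FH]. By (e) and (f), their exponent 3 cannot be improved on any manifold that is not conformally flat.

**Theorem 2 (from formal to genuine).** *Suppose $g$ is Einstein and $\bar g$ is real analytic. A curve $\gamma\subset X$ is locally the boundary of a minimal surface which is $C^{4,\alpha}$ up to $X$, orthogonal to $X$, and has $u_3=0$, if and only if γ is real analytic. In that case the Fine–Herfray series converges, and its sum is the only such germ.*

The hypothesis holds for hyperbolic space. It also holds for the Fefferman–Graham metric of any analytic $h$ when $n$ is odd [FG].

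A *closed critical surface* in $\mathbb H^{n+1}$ is a $C^{4,\alpha}$ immersion of a compact connected surface Σ into the closed Poincaré ball such that:

- the interior is minimal in $\mathbb H^{n+1}$;
- the boundary lies in $S^n$, which the surface meets orthogonally with $u_3=0$.

**Theorem 3 (global rigidity).** *If a closed critical surface is not a totally geodesic disc, then $\chi(\Sigma)\le0$, and the conformal geodesic equation $\mu=0$ holds at no more than $-4\chi(\Sigma)$ points of $\partial\Sigma$.*

This implies both rigidity theorems of [GNT], with $|K|^2\le2$ allowed and with $\epsilon_0=2\pi$ (see §4).

For the examples we use the Klein model of $\mathbb H^4$, the unit ball of $\mathbb C^2$. For coprime integers $p>q\ge1$, set
$$\Sigma_{p,q}=\Big\{(ue^{ip\theta},ve^{iq\theta}):\ u,\theta\in\mathbb R,\ v>0,\quad v^2-u^2=\frac{p^2-q^2}{p^2+q^2},\quad u^2+v^2\le1\Big\}.$$

**Theorem 4 (existence and classification).**

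(a) *Each $\Sigma_{p,q}$ is a closed critical surface and is not totally geodesic. The surface $\Sigma_{p,1}$ is an embedded annulus bounded by the torus link $T(2,2p)$. The surface $\Sigma_{p,2}$ is an embedded Möbius band bounded by the torus knot $T(2,p)$.*

(b) *For each $r\ge2$, some closed embedded $\Gamma^{2r-1}\subset S^{4r-1}$ has an ambient submanifold which closes up to an embedded minimal submanifold of $\mathbb H^{4r}$ that is not totally geodesic.*

(c) *Suppose one boundary component of a closed critical surface in $\mathbb H^{n+1}$ is mapped onto an orbit of a one-parameter group of Möbius transformations. Then either the surface is a totally geodesic disc, or its image is congruent to some $\Sigma_{p,q}$ in a totally geodesic $\mathbb H^4$.*

For example, the Möbius band $\{|w|^2-|z|^2=5/13,\ z^2\bar w^3\in[0,\infty)\}$ is critical for renormalised area and is bounded by a trefoil. So the Alexakis–Mazzeo rigidity fails in codimension two. I do not settle whether closed critical surfaces with $\chi<0$ exist.

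## 2. Proof of Theorem 1

### 2.1 The leading terms

Let Σ be any smooth submanifold meeting $X$ orthogonally along Γ. The normal field $\eta=-x^{-1}(\partial_x)^\perp$ is smooth. The conformal transformation law gives
$$K=\bar K-\bar g\,\eta,\qquad |K|_g=x|K|_{\bar g},\tag{2}$$
where $\bar K$ is the second fundamental form for $\bar g$. In particular, $K$ is a smooth tensor up to $x=0$.

In Fermi coordinates $(s,y)$ around Γ, write Σ as $y=u(s,x)=O(x^2)$. Then $\eta=x^{-1}(u_x\cdot\partial_y)^\perp$. Hence adding $x^jw$ to $u$, for $j\ge2$, changes the components of $K$ by
$$x^{j-2}\big(j(j-1)\,dx^2-j\,\bar g\big)\otimes w+O(x^{j-1}).\tag{3}$$
The $\bar g$-trace of the leading term is $j(j-k-2)x^{j-2}w$. Solving for even $j$ in turn, and applying Borel's lemma, gives the existence and uniqueness of ambient submanifolds.

Now let Σ be ambient. The tangential part of $\partial_x$ is $T=\partial_x+x\eta$. For $Y$ tangent to Σ we have $\bar g(Y,T)=dx(Y)$, so (2) gives
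$$K(Y,T)=(\bar\nabla_Y\partial_x)^\perp+x\bar\nabla^\perp_Y\eta.\tag{4}$$
By (1), the endomorphism $\bar\nabla\partial_x$ kills $\partial_x$ and equals $-xP+O(x^3)$ on $TX$. At $x=0$ we therefore have $K(\cdot,T)=0$, and $K=II-h\eta$ on $T\Gamma$. Since the trace vanishes there, $\eta|_\Gamma=H$.

Put $\bar e_0=T/|T|_{\bar g}$. Complete it to a local $\bar g$-orthonormal frame by reflection-invariant tangent fields $\bar e_1,\dots,\bar e_k$ and reflection-invariant normal fields $\bar\nu$. Multiplying by $x$ gives a $g$-orthonormal frame $e_\alpha,\nu$. Latin indices run from 1 to $k$, and we suppress the normal index.

The components of $K$ are $K_{\alpha\beta}=x\,\bar g(K(\bar e_\alpha,\bar e_\beta),\bar\nu)$. The reflection reverses $\bar e_0$, so
$$K_{ij}\text{ and }K_{00}\text{ are odd in }x,\qquad K_{0i}\text{ is even in }x.\tag{5}$$
Together with (4), this gives
$$K_{ij}=x\,\mathring{II}_{ij}+O(x^3),\qquad K_{0i}=x^2\mu_i+O(x^4),\qquad K_{00}=O(x^3).\tag{6}$$
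This proves (a) and (b).

### 2.2 All higher orders

The Codazzi equation is
$$\mathcal R_{\alpha\beta\gamma}=(\nabla_\alpha K)_{\beta\gamma}-(\nabla_\beta K)_{\alpha\gamma}.$$
The conformal change formula for the induced connection gives, modulo terms of $g$-norm $O(x)$,
$$\nabla_{e_i}e_0\equiv-e_i,\qquad\nabla_{e_i}e_j\equiv\delta_{ij}e_0,\qquad\nabla_{e_0}e_\alpha\equiv0,\qquad\nabla^\perp_{e_\alpha}\nu\equiv0.$$
Moreover $e_i(x)=0$, $e_0(x)=x+O(x^3)$, and each $e_\alpha$ is $x$ times a smooth field. So $K=O(x^m)$ implies $|\mathcal R|_g=O(x^m)$. With (b), this proves the forward implication of (d).

Suppose $K_{\alpha\beta}=x^l\kappa_{\alpha\beta}+O(x^{l+1})$ with $3\le l<N$. Modulo $x^{l+1}$,
$$(\nabla_0K)_{\alpha\beta}\equiv lx^l\kappa_{\alpha\beta},\qquad(\nabla_iK)_{0j}\equiv x^l(\kappa_{ij}-\delta_{ij}\kappa_{00}),\qquad(\nabla_iK)_{00}\equiv2x^l\kappa_{0i}.$$
Also κ is trace-free, because $l<N$. Therefore
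$$\begin{aligned}\mathcal R_{0i0}&\equiv(l-2)\,x^l\kappa_{0i},\\ \mathcal R_{0ij}&\equiv x^l\big((l-1)\kappa_{ij}+\delta_{ij}\kappa_{00}\big),\\ \textstyle\sum_i\mathcal R_{0ii}&\equiv(k+1-l)\,x^l\kappa_{00}.\end{aligned}\tag{7}$$

Assume $|\mathcal R|_g=O(x^{l+1})$. If $l\neq k+1$, the last line gives $\kappa_{00}=0$. If $l=k+1$, then $l<N$ forces $k$ to be odd, so $l$ is even and $\kappa_{00}=0$ by (5). In both cases the first two lines give $\kappa=0$. Induction on $l$, starting from (b), proves (d).

### 2.3 The cubic coefficient

Write $\wedge$ for the Kulkarni–Nomizu product, normalised so that $R^h=W+P\wedge h$. The conformal change of curvature is
$$R^g=x^{-2}S-\tfrac12g\wedge g,\qquad S=R^{\bar g}+x^{-1}\bar\nabla^2x\wedge\bar g.$$
Here $\bar\nabla^2x=-xP+O(x^3)$. The Gauss, Codazzi and Riccati equations for the level sets of $x$ give, for $Y,Z,V\in TX$,
$$S|_{TX}=W+O(x^2),\qquad S(\partial_x,Y,Z,V)=-x\,C(Z,V,Y)+O(x^3),\qquad S(\partial_x,Y,Z,\partial_x)=O(x^2).$$
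We have $\bar e_0=\partial_x+xH+O(x^2)$, $dx(\bar e_i)=0$ and $dx(\bar\nu)=O(x)$. Consequently
$$\mathcal R_{0ij}=x^2S(\bar e_0,\bar e_i,\bar e_j,\bar\nu)=x^3\mathcal C_{ij}+O(x^4).$$

Let Γ be distinguished and $k\neq2$, so that (7) applies with $l=3$. By (5), $\kappa_{0i}=0$, and
$$2\kappa_{ij}+\delta_{ij}\kappa_{00}=\mathcal C_{ij},\qquad(k-2)\kappa_{00}=\textstyle\sum_i\mathcal C_{ii}.$$
Thus $\kappa=0$ if and only if $\mathcal C=0$. For $k=1$ we get $\kappa_{11}=-\kappa_{00}=\mathcal C_{11}$. This proves (c).

For (f), local conformal flatness means $W=C=0$, and this gives $\mathcal C=0$. Conversely, a conformal geodesic passes through any point with any unit tangent $e$ and any curvature vector $H\perp e$. If $\mathcal C=0$ for all of them, then
$$W(H,e,e,\nu)=C(e,\nu,e)\qquad\text{for all }H,\nu\perp e.$$
Taking $H=0$ gives $C(e,\cdot,e)=0$. So $C$ is totally skew, and it vanishes because its cyclic sum does. Taking $H=\nu$ shows that all sectional curvatures of $W$ vanish, so $W=0$.

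### 2.4 Optimality

Let $\Sigma'$ be as in (e), with graph $u'$ and second fundamental form $K'$. Suppose $u'-u=x^jw$ with $w|_\Gamma\not\equiv0$ and $2\le j\le m$.

The $\bar g$-traces of $K$ and $K'$ are both $O(x^{m-1})$, so (3) forces $j=k+2$. Since $j\le N$, the integer $k$ is odd. By (3), the $y$-components of $K'_{xx}-K_{xx}$ have leading term $k(k+2)x^kw$. This is impossible, since those of $K_{xx}$ are even in $x$ and those of $K'_{xx}$ are $O(x^{k+1})$.

Hence $u'-u=O(x^{m+1})$. By (2) and (3), $K=O(x^m)$. ∎

## 3. Proof of Theorem 2

We replace the singular minimal surface equation by a regular equation of Willmore type. The link between renormalised area, doubling and the Willmore functional appears in [AM, §8].

For a surface in a Riemannian manifold with Schouten tensor $\mathsf P$, consider
$$\mathcal E=\int\big(|\mathbf H|^2+\operatorname{tr}_\Sigma\mathsf P\big)\,dA,$$
where $\mathbf H$ is the averaged mean curvature. By the Gauss equation, the integrand equals $G+\frac12|\mathring K|^2-\mathsf W(T\Sigma)$. Here $G$ is the Gauss curvature and $\mathsf W(T\Sigma)$ is the Weyl sectional curvature. The last two terms give conformally invariant densities, and $G\,dA$ changes by a divergence. So $g$ and $\bar g$ give the same Euler–Lagrange expression $\mathcal L$ on $x\ne0$. We use two properties of $\mathcal L$.

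**(i)** For the Einstein metric $g$, the integrand is $|\mathbf H|^2-1$. So every term of $\mathcal L$ contains $\mathbf H$ or one of its derivatives. Thus $\mathcal L=0$ on minimal surfaces. The coefficients grow at most like powers of $1/x$, so $\mathcal L=O(x^\infty)$ on ambient surfaces.

**(ii)** Now use $\bar g$, analytic coordinates $(s,y)$ on $X$, and a graph $y=u(s,x)$ with induced metric σ. The Lagrangian has the form
$$M_{ab}(\sigma^{\alpha\beta}u^a_{\alpha\beta}+f^a)(\sigma^{\gamma\delta}u^b_{\gamma\delta}+f^b)+f_0,$$
where $M>0$, σ, $f$ and $f_0$ are analytic functions of the 1-jet of $u$. Hence $\mathcal L=0$ is equivalent to
$$\sigma^{\alpha\beta}\sigma^{\gamma\delta}u_{\alpha\beta\gamma\delta}=\Phi(s,x,u,\partial u,\partial^2u,\partial^3u),\tag{8}$$
with Φ analytic. This system is elliptic, and it is regular across $x=0$.

Suppose a surface as in the theorem exists. Since $u_x=u_{xxx}=0$ at $x=0$, the even extension of $u$ is $C^{4,\alpha}$. By (i) and reflection symmetry, it solves (8) for $x\neq0$, and hence everywhere. Such solutions of analytic elliptic systems are analytic [Mo]. Thus $u$ and γ are analytic. As $u$ is even and minimal, its Taylor series is the Fine–Herfray series. This gives convergence and uniqueness.

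Conversely, let γ be analytic. By (i), its formal series solves (8) formally. Its Cauchy data are analytic: $u_{xx}$ is determined by the curvature of γ, and $u_x=u_{xxx}=0$. The line $x=0$ is non-characteristic, so the series converges by the Cauchy–Kovalevskaya theorem. For its sum, $\operatorname{tr}_{\bar g}K$ is analytic by (2) and vanishes to infinite order at $x=0$. So the sum is minimal. ∎

## 4. Proof of Theorem 3

Fix $o\in\mathbb H^{n+1}$ and put $x=2e^{-\operatorname{dist}(o,\cdot)}$. Then (1) holds with $h_x=(1-x^2/4)^2h_{S^n}$. The point $(\omega,x)$ is
$$\frac{2-x}{2+x}\,\omega\ \text{ in the Poincaré ball},\qquad\frac{4-x^2}{4+x^2}\,\omega\ \text{ in the Klein ball}.\tag{9}$$
The reflection $x\mapsto-x$ is inversion in the boundary of the Poincaré ball, which commutes with all hyperbolic isometries. So evenness is independent of $o$ and is preserved by isometries. By Theorem 2, a closed critical surface is analytic and even near its boundary.

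We use a quartic Hopf differential, as Fraser and Schoen [FSc] do for free boundary discs. Passing to the orientation cover doubles both χ and the number of zeros of μ, so assume Σ is oriented. By minimality and the Codazzi equation,
$$Q=g\big(K(\partial_z,\partial_z),K(\partial_z,\partial_z)\big)\,dz^4$$
is holomorphic. Near the boundary, in the coframe dual to $\bar e_1,\bar e_0$,
$$Q=\tfrac14\sum_\nu\big(x^{-2}K_{11}-ix^{-2}K_{01}\big)^2(\bar e^1+i\bar e^0)^4.$$
By (6), $Q$ is smooth up to $\partial\Sigma$ and restricts there to the real differential $-\frac14|\mu|^2(\bar e^1)^4$. By Schwarz reflection it extends holomorphically to the double of Σ, whose Euler characteristic is $2\chi(\Sigma)$.

If $Q\not\equiv0$, it has $-8\chi(\Sigma)$ zeros on the double, counted with multiplicity. Each zero of μ has multiplicity at least two. This gives both inequalities.

If $Q\equiv0$, then $\mu\equiv0$ and the boundary curves are round circles. By the uniqueness in Theorem 2, the surface is totally geodesic near its boundary. By analyticity it is totally geodesic everywhere. Its interior is then a covering of a plane $\mathbb H^2$, so it is a totally geodesic disc. ∎

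**Deduction of the theorems of [GNT].** In each case it suffices to show $\chi>0$.

Suppose $|K|^2\le2$. Then $|K(e,e)|\le1$ for unit $e$. The function $f=\cosh\operatorname{dist}(o,\cdot)$ satisfies $|\nabla f|<f$, and its Hessian on Σ is $fg+\langle K,\nabla f\rangle>0$. It is proper and strictly convex, so Σ is a disc.

Suppose instead that Σ is embedded and $\mathcal A>-2\pi\chi-2\pi$. Then Bernstein's inequality $\mathcal A\le-2\pi$ [Ber] gives $\chi>0$.

## 5. The examples: Theorem 4(a) and (b)

We use the reduction method of Hsiang and Lawson [HL], together with classical elliptic coordinates. Related equivariant surfaces appear in [Pe] for spheres, in [FSa] for Euclidean balls, and in [Ng] for Hopf links at the boundary of $\mathbb H^4$.

### 5.1 A Liouville metric

Let $\Pi=\{(F_0,a,b):F_0^2=1+a^2+b^2,\ F_0>0\}$ be the hyperbolic plane, and let $\rho=p^2a^2+q^2b^2$. Put
$$c=\frac{p^2+q^2}2,\qquad\delta=\frac{p^2-q^2}2,\qquad A=c+\delta\cosh2\tau,\qquad B=c+\delta\cos2\phi.$$
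Define coordinates $\tau\in\mathbb R$ and $0<\phi<\pi/2$ by
$$qb+ipa=\sqrt{2\delta}\,\cosh(\tau+i\phi).$$
They cover the half-plane $b>0$, minus a ray of the line $a=0$. We have
$$a^2=\frac{(A-p^2)(p^2-B)}{2\delta p^2},\quad b^2=\frac{(A-q^2)(B-q^2)}{2\delta q^2},\quad F_0^2=\frac{AB}{p^2q^2},\quad\rho=A+B-2c.\tag{10}$$
The formulas for $a$, $b$ and ρ are immediate. Comparing residues, the first three expressions satisfy
$$-\frac{F_0^2}{\lambda}+\frac{a^2}{\lambda-p^2}+\frac{b^2}{\lambda-q^2}=-\frac{(\lambda-A)(\lambda-B)}{\lambda(\lambda-p^2)(\lambda-q^2)}.$$
Letting $\lambda\to\infty$ confirms the formula for $F_0$.

Next,
$$2\partial_A(F_0,a,b)=\Big(\frac{F_0}A,\frac a{A-p^2},\frac b{A-q^2}\Big),$$
and likewise for $B$. Subtracting the values of the partial fraction identity at $\lambda=A$ and $\lambda=B$ shows that $\partial_A\perp\partial_B$. Differentiating it at these two points gives their lengths. The result is $g_\Pi=(A-B)(d\tau^2/A+d\phi^2/B)$. Therefore
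$$\rho\,g_\Pi=(U-V)\Big(\frac{d\tau^2}A+\frac{d\phi^2}B\Big),\qquad U=\delta^2\cosh^22\tau,\quad V=\delta^2\cos^22\phi.\tag{11}$$

On the line $\phi=\pi/4$, the Klein coordinates $(u,v)=(a,b)/F_0$ are
$$(u,v)=\sqrt{\frac{\delta}{cA}}\,(q\sinh\tau,\ p\cosh\tau).$$
Since $A=p^2\cosh^2\tau-q^2\sinh^2\tau$, this line is the whole arc $v^2-u^2=\delta/c$, $v>0$, inside the unit disc. That is the profile curve of $\Sigma_{p,q}$.

### 5.2 Minimality

For $r\ge1$, a curve in Π sweeps out the submanifold
$$(F_0,\ ae^{ip\theta}\omega,\ be^{iq\theta}\omega'),\qquad\omega,\omega'\in S^{r-1}\subset\mathbb R^r,$$
of the hyperboloid $\mathbb H^{4r}\subset\mathbb R\times\mathbb C^r\times\mathbb C^r$. For $r=1$ we take $\omega=\omega'=1$. Where $ab\ne0$, its volume is a constant times the length of the curve in the metric $|ab|^{2r-2}\rho\,g_\Pi$.

The fixed set of complex conjugation and $O(r-1)\times O(r-1)$ is a copy of Π. So along the curve, the mean curvature vector is tangent to Π. By the first variation formula, the submanifold is minimal exactly when the curve is a geodesic of $|ab|^{2r-2}\rho\,g_\Pi$.

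Now $ab$ is a constant multiple of $\sinh2\tau\sin2\phi$. By (11), this metric is diagonal, and its $d\tau^2$ coefficient has zero φ-derivative at $\phi=\pi/4$. So the line $\phi=\pi/4$ is a geodesic.

Take $r=1$, or else $r\ge2$ and $q=1$. In the Klein model the resulting submanifold is parametrised by
$$(\theta,u,v)\mapsto(e^{ip\theta}u,e^{iq\theta}v),\qquad u,v\in\mathbb R^r,\quad|v|^2-|u|^2=\delta/c,\tag{12}$$
with $v>0$ if $r=1$. Since $v\ne0$, this map is an immersion. It is minimal where $u\ne0$, and so everywhere by continuity. It spans $\mathbb C^{2r}$ over $\mathbb R$, so it is not totally geodesic.

### 5.3 Criticality and topology

The immersion (12) extends analytically past the unit sphere. It is transverse to that sphere, since its squared norm is $\delta/c+2|u|^2$ and $\delta/c<1$. By (9), $x^2$ is an analytic defining function for the closed Klein ball. So near the boundary the submanifold is the graph of an analytic function of $(s,x^2)$.

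It is therefore even, and it is the ambient submanifold of its boundary. For $r=1$ this gives $u_3=0$, so $\Sigma_{p,q}$ is critical.

If $r\ge2$ and $q=1$, the only identification made by (12) is the free involution $(\theta,u,v)\mapsto(\theta+\pi,(-1)^pu,-v)$. The image is thus embedded, which proves (b).

If $r=1$ and $q=1$, the map is injective, and the image is an annulus. If $r=1$ and $q=2$, the only identification is $(\theta,u)\sim(\theta+\pi,-u)$, and the image is an embedded Möbius band. The boundary is
$$(\pm qe^{ip\theta},\,pe^{iq\theta})/\sqrt{p^2+q^2}.$$
This is $T(2,2p)$ for $q=1$ and $T(2,p)$ for $q=2$. This proves (a). ∎

## 6. Classification: Theorem 4(c)

Let $F$ be the immersion, with values in the hyperboloid. Assume it is not totally geodesic, and pass to the orientation cover if necessary.

### Step 1: Σ is an equivariant annulus

Let $\xi\in\mathfrak{so}(1,n+1)$ generate the group. By the uniqueness in Theorem 2, the Killing field ξ is tangent to the surface near the given boundary component. By analyticity it is tangent everywhere. It induces a nonzero holomorphic vector field on Σ tangent to $\partial\Sigma$. Doubling shows $\chi\ge0$, and Theorem 3 then gives $\chi=0$.

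Thus Σ is conformally $[-L,L]\times\mathbb R/2\pi\mathbb Z$, and after rescaling ξ the vector field is $\partial_\theta$. The induced metric is $\rho(t)(dt^2+d\theta^2)$, and $F(t,\theta)=e^{\theta\xi}F(t,0)$.

Restrict to the linear span of the image, where $e^{2\pi\xi}=1$. This circle action fixes a point $o$ of the hyperboloid. Decomposing $o^\perp$ gives
$$F=\big(F_0(t),\ f_1(t)e^{il_1\theta},\ f_2(t)e^{il_2\theta},\dots\big),$$
with integers $l_j\ge0$, and with $f_j$ real when $l_j=0$. Minimality says $\Delta F=2F$, that is,
$$F_0''=2\rho F_0,\qquad f_j''=(2\rho+l_j^2)f_j.$$

Call a function on $[-L,L]$ *even* or *odd* if it extends smoothly past each endpoint with that parity about the endpoint. On the doubled surface, the reflection $x\mapsto-x$ is anticonformal and fixes the boundary. By Schwarz reflection it is $t\mapsto\pm2L-t$ near the two ends. Hence
$$\psi:=1/F_0=4x/(4+x^2)$$
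is odd, with simple zeros at $\pm L$. By (9), each Klein coordinate $\psi f_j$ is even.

### Step 2: exactly two frequencies occur

Let $\mathcal V_l$ be the space of real solutions of $f''=(2\rho+l^2)f$ for which $\zeta=\psi f$ is even. In terms of ζ, the equation is
$$(\psi^{-2}\zeta')'=l^2\psi^{-2}\zeta.$$
For $l=0$, the odd function $\zeta'$ is a constant multiple of the even function $\psi^2$, so it vanishes. Thus $\mathcal V_0=\mathbb RF_0$.

For $l>0$, apply the Darboux transformation $y=\zeta'/\psi$. This function is smooth and even, and
$$l^2\zeta=y'\psi-y\psi'.\tag{13}$$
So $f\mapsto y$ is injective. Differentiating (13) gives
$$-y''+(\psi''/\psi)\,y=-l^2y,\qquad y'(\pm L)=0.$$
The potential $\psi''/\psi$ is smooth on $[-L,L]$, so this is a regular Neumann problem.

Let $y\not\equiv0$. Then $y(\pm L)\ne0$, and (13) gives $\zeta(\pm L)\ne0$. Also, $y$ has at most one zero. Otherwise we may suppose $y>0$ between consecutive zeros $t_1<t_2$, and then
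$$0>[y'\psi]_{t_1}^{t_2}=l^2\int_{t_1}^{t_2}\psi y\,dt>0.$$
By Sturm's theorem, the Neumann eigenvalues are simple and the $j$-th eigenfunction has $j-1$ zeros. Hence $\dim\mathcal V_l\le1$, and $\mathcal V_l\ne0$ for at most two positive values of $l$.

The image of $F$ spans the space and does not lie in a plane $\mathbb H^2$. It follows that, in suitable orthonormal coordinates,
$$F=\big(F_0(t),\ a(t)e^{ip\theta},\ b(t)e^{iq\theta}\big),\qquad p>q\ge1.$$
Here $a$ and $b$ are real, and $\psi a$ and $\psi b$ are even and nonzero at both ends. Also $\rho=|F_\theta|^2=p^2a^2+q^2b^2$. We do not assume that $p$ and $q$ are coprime; §5.1 did not use this.

### Step 3: the profile is the line $\phi=\pi/4$

The area of a surface of this form is $2\pi$ times the length of its profile in $\rho\,g_\Pi$. So the profile is a geodesic of (11), with arclength element $\rho\,dt$. Change the signs of $a$ and $b$ so that $a<0<b$ near $t=-L$. There the profile lies in the chart of §5.1, and $\tau\to-\infty$.

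Introduce the time
$$d\sigma=\frac{\rho\,dt}{U-V}=\frac{dt}{A-B}.$$
In this time, unit-speed geodesics are the zero-energy trajectories of the separated Hamiltonian $\frac12(A\pi_\tau^2-U)+\frac12(B\pi_\phi^2+V)$. So for some constant $E$,
$$\tau_\sigma^2=A\,(U-E),\qquad\phi_\sigma^2=B\,(E-V).\tag{14}$$

*Claim. At an end near which the profile lies in the chart, φ has a limit in $(0,\pi/2)$ and $\phi_\sigma\to0$.*

Put $D=\psi^2(A+B)=2c\psi^2+p^2(\psi a)^2+q^2(\psi b)^2$. This function is even. Its end value lies in $(q^2,p^2)$, since $(\psi a)^2+(\psi b)^2=1$ there and both terms are nonzero. By (10),
$$B=\frac{2p^2q^2}{D+\sqrt{D^2-4p^2q^2\psi^2}}.$$
So $B$ is even, with end value in $(q^2,p^2)$. Hence φ is even at that end, with end value in $(0,\pi/2)$.

Let $s=L-|t|$. Then $\phi_t=c_1s+O(s^3)$, and $A-B\sim c_2s^{-2}$ with $c_2>0$. But $\phi_\sigma=(A-B)\phi_t$ is bounded by (14). So $c_1=0$ and $\phi_\sigma=O(s)$. This proves the claim.

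At $t=-L$, the claim gives $E=\delta^2\varepsilon^2$ with $0\le\varepsilon<1$. By (14), $|\cos2\phi|\le\varepsilon$, so the profile never leaves the chart. Moreover $\tau_\sigma$ never vanishes, so τ increases from $-\infty$ to $+\infty$.

Suppose $\varepsilon>0$. Then φ oscillates between the two turning points $\cos2\phi=\pm\varepsilon$. By the claim it starts and ends at rest, so the total σ-time is at least a half-period:
$$\int_{-\infty}^\infty\frac{d\tau}{\sqrt A\,\sqrt{\cosh^22\tau-\varepsilon^2}}\ \ge\ \int_{|\cos2\phi|\le\varepsilon}\frac{d\phi}{\sqrt B\,\sqrt{\varepsilon^2-\cos^22\phi}}.\tag{15}$$
If the factors $\sqrt A$ and $\sqrt B$ are removed, both integrals equal
$$I=\int_0^1\frac{dy}{\sqrt{(1-y^2)(1-\varepsilon^2y^2)}}.$$
To see this, substitute $y=1/\cosh2\tau$ in the first and $y=\varepsilon^{-1}\cos2\phi$ in the second. Since $A\ge p^2>B$, the left side of (15) is at most $I/p$, while the right side exceeds $I/p$. This is a contradiction.

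Therefore $\varepsilon=0$ and $\phi\equiv\pi/4$. By §5.1, after dividing $p$ and $q$ by their greatest common divisor, the image of $F$ is $\Sigma_{p,q}$. ∎

## References

- [AM] S. Alexakis, R. Mazzeo, *Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds*, Comm. Math. Phys. 297 (2010).
- [Bel] F. Belgun, *Geodesics and submanifold structures in conformal geometry*, arXiv:1411.4404.
- [Ber] J. Bernstein, *A sharp isoperimetric property of the renormalized area of a minimal surface in hyperbolic space*, arXiv:2104.13317.
- [CGS] S. Curry, A. R. Gover, D. Snell, *Conformal submanifolds, distinguished submanifolds, and integrability*, arXiv:2309.09361.
- [CKLTY] J. Case, A. Khaitan, Y.-J. Lin, A. Tyrrell, W. Yuan, *Local and global conformal invariants of submanifolds*, arXiv:2604.08372.
- [FG] C. Fefferman, C. R. Graham, *The Ambient Metric*, Princeton University Press, 2012.
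- [FH] J. Fine, Y. Herfray, *An ambient approach to conformal geodesics*, arXiv:1907.02701.
- [FSa] A. Fraser, P. Sargent, *Existence and classification of $S^1$-invariant free boundary annuli and Möbius bands in $\mathbb B^n$*, arXiv:1910.03238.
- [FSc] A. Fraser, R. Schoen, *Uniqueness theorems for free boundary minimal disks in space forms*, Int. Math. Res. Not. (2015).
- [GNT] M. Gursky, K. Nguyen, A. Tyrrell, *Renormalized area of minimal surfaces in hyperbolic space*, arXiv:2606.17190.
- [GR] C. R. Graham, N. Reichert, *Higher-dimensional Willmore energies via minimal submanifold asymptotics*, arXiv:1704.03852.
- [GW] C. R. Graham, E. Witten, *Conformal anomaly of submanifold observables in AdS/CFT correspondence*, Nuclear Phys. B 546 (1999).
- [HJ] Q. Han, X. Jiang, *The convergence of boundary expansions and the analyticity of minimal surfaces in the hyperbolic space*, arXiv:1801.08348.
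- [HL] W.-Y. Hsiang, H. B. Lawson, *Minimal submanifolds of low cohomogeneity*, J. Differential Geom. 5 (1971).
- [JX] X. Jiang, J. Xie, *Asymptotics of high-codimensional area-minimizing currents in hyperbolic space*, arXiv:2601.04027.
- [Ku] T.-M. Kuo, *Conformal circles and local diffeomorphisms*, arXiv:2210.05864.
- [Ma] Y. Matsumoto, *Asymptotic Dirichlet problem for harmonic maps and conformal geodesics*, arXiv:2404.02895.
- [Mo] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958).
- [Ng] M. T. Nguyen, *Weighted monotonicity theorems and applications to minimal surfaces in $\mathbb H^n$ and $S^n$*, arXiv:2105.12625.
- [Pe] A. Penskoi, *Generalized Lawson tori and Klein bottles*, J. Geom. Anal. 25 (2015).
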